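\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\Lo}{\mathcal L}
\newcommand{\Top}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\n}{\mathsf n}
\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\bp}{\boldsymbol\phi}
\newcommand{\wk}[1]{\,{:}#1{:}\,}
\newcommand{\nin}{n_{\mathrm{in}}}
\newcommand{\Tk}{T_{\mathrm{kin}}}

\title[The wave kinetic equation for the $\beta$-FPUT system]{The Wave Kinetic Equation for the $\beta$-FPUT System up to Time $T_{\mathrm{kin}}^{3/4}$}
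\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We justify the first-order prediction of wave kinetic theory for the $\beta$-Fermi--Pasta--Ulam--Tsingou chain with $N$ masses and $\beta=N^{-\gamma}$, $0<\gamma<1$, up to the time $N^{-\epsilon}\min(N,\Tk^{3/4})$. The result is uniform in the wave number. It covers the full chain and its reduction without non-resonant terms, with Gaussian or random-phase data. The previous exponents were $5/8$ and $2/3$. For Gaussian data and $\gamma>2/3$ we also pass the time $N$ by a small power, so that the known range grows for every $\gamma$. Instead of expanding the solution in trees, we evolve Wick-ordered observables. The cancellations due to the Hamiltonian structure then appear at each vertex separately. The kinetic time itself is not reached.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

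\subsection{The $\beta$-FPUT model}
We study how long wave kinetic theory describes the spectrum of a weakly anharmonic chain. The $\beta$-FPUT chain \cite{FPU} consists of $N$ unit masses on a ring, with Hamiltonian
\[
H=\sum_{j=0}^{N-1}\Big(\frac{p_j^2}{2}+\frac{r_j^2}{2}+\frac\beta4r_j^4\Big),\qquad r_j=q_{j+1}-q_j,\qquad q_N=q_0 .
\]

\subsubsection{Normal modes and the reduced equation}
For $k\in N^{-1}\Z\cap(0,1)$ put $\omega_k=2\sin\pi k$ and
\[
Q_k=\frac1{\sqrt N}\sum_jq_je^{-2\pi ijk},\quad P_k=\frac1{\sqrt N}\sum_jp_je^{-2\pi ijk},\quad b_k=\frac{\omega_k^{1/2}Q_k+i\omega_k^{-1/2}P_k}{\sqrt2}.
\]
The center of mass decouples and is discarded. The modes satisfy
\begin{equation}\label{FPUT}\tag{FPUT}
i\dot b_k=\partial H/\partial\bar b_k .
\end{equation}
Keeping only those quartic monomials of $H$ that have two factors $b$ and two factors $\bar b$ gives the reduced equation of Wu \cite{Wu}:
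\begin{equation}\label{RFPUT}\tag{R-FPUT}
i\dot b_k=\omega_kb_k+\frac\beta N\sum_{k_1-k_2+k_3-k\in\Z}T_{k,1,2,3}\,b_{k_1}\bar b_{k_2}b_{k_3},
\end{equation}
where $T_{k,1,2,3}=\frac34(-1)^{k_1-k_2+k_3-k}(\omega_k\omega_{k_1}\omega_{k_2}\omega_{k_3})^{1/2}$. For $\beta>0$ the quartic part of either Hamiltonian is nonnegative, so solutions are global.

\subsubsection{The initial data}
We take
\begin{equation}\label{DAT}\tag{DAT}
b_k(0)=\sqrt{\nin(k)}\,\eta_k ,
\end{equation}
where the $\eta_k$ are independent, and are either all standard complex Gaussians or all uniform on the unit circle.

\subsubsection{The wave kinetic equation}
Kinetic theory predicts that $\E|b_k(t)|^2$ is close to $n(t/\Tk,k)$, where $\Tk=(4\pi\beta^2)^{-1}$, $\partial_tn=\K(n)$, $n(0)=\nin$, and
\begin{multline}\label{KIN}\tag{KIN}
\K(n)(k)=\int_{[0,1]^2}|T_{k,1,2,3}|^2\big(n_{k_1}n_{k_2}n_{k_3}-n_kn_{k_2}n_{k_3}+n_kn_{k_1}n_{k_3}-n_kn_{k_1}n_{k_2}\big)\\
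\times\boldsymbol\delta(\omega_{k_1}-\omega_{k_2}+\omega_{k_3}-\omega_k)\,dk_1dk_2 .
\end{multline}
Here $k_3=k-k_1+k_2$ modulo $1$, and $\boldsymbol\delta$ is defined by the coarea formula on the regular part of the resonant set. The proof of Proposition \ref{second} shows that $\K(n)$ is bounded when $n$ is Lipschitz. This is the operator used in \cite{VW}. The factor $|T_{k,1,2,3}|^2$ is missing from the corresponding display in \cite{Wu}, but appears in the computation there.

\subsection{Statement of the main results}

\begin{theorem}\label{main}
Fix $\gamma\in(0,1)$, $\epsilon\in(0,1)$ and a Lipschitz function $\nin:[0,1]\to[0,\infty)$. Let $\beta=N^{-\gamma}$ and
\[
T=N^{-\epsilon}\min\big(N,N^{\frac32\gamma}\big).
\]
Let $b$ solve \eqref{FPUT} or \eqref{RFPUT} with data \eqref{DAT}. There are $c,C>0$ such that, for all large $N$ and $1\le t\le T$,
\begin{equation}\label{result}
\sup_k\Big|\E|b_k(t)|^2-\nin(k)-\frac t{\Tk}\K(\nin)(k)\Big|\le C\,\frac t{\Tk}\big(t^{-1/8}+N^{-c}\big).
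\end{equation}
\end{theorem}

\begin{theorem}\label{main2}
Suppose in addition that $\gamma>2/3$ and that the $\eta_k$ are Gaussian. There is $c_1=c_1(\gamma)>0$ such that \eqref{result} holds for $1\le t\le N^{1+c_1}$.
\end{theorem}

Wu \cite{Wu} obtained this expansion for \eqref{RFPUT} up to $N^{-\epsilon}\min(N,N^{5\gamma/4})$. Vassilev and Wu \cite{VW} obtained it for \eqref{FPUT} up to $N^{-\epsilon}\min(N,N^{4\gamma/3})$, which is the best earlier result known to us. Theorem \ref{main} lengthens their range when $\gamma<3/4$. Theorem \ref{main2} lengthens it for the remaining $\gamma$, in the Gaussian case.

\subsection{Background literature}

\subsubsection{Wave turbulence theory}
Kinetic equations for phonons go back to Peierls \cite{Pei}. For the cubic Schr\"odinger equation, Lukkarinen and Spohn \cite{LS11} treated equilibrium correlations on high-dimensional lattices. Out of equilibrium, sub-kinetic times were reached in \cite{BGHS,CG,DH1}. Deng and Hani then reached the kinetic time and its multiples in dimension at least three \cite{DH2,DH3}.

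\subsubsection{One-dimensional models}
Vassilev \cite{Vas} reached $\Tk^{5/8}$ for the MMT model, and \cite{Wu} adapts that counting algorithm. Deng, Ionescu and Pusateri \cite{DIP} constructed random gravity water waves up to $\Tk^{2/3}$, and \cite{VW} adapts their algorithm. They also exhibited couples whose contributions diverge beyond $\Tk^{2/3}$ \cite[Section 8]{DIP}. We pass this exponent by not estimating couples individually. For the FPUT kinetic equation itself see \cite{LS08,GLM} and the review \cite{GLMrev}.

\subsection{Overview of the proof}
\begin{enumerate}
\item We absorb the mean nonlinear frequency shift into the spring constant, as in the renormalized wave picture of \cite{GLC}. A constant shift suffices, and it leaves a Wick-ordered nonlinearity.
\item We apply the Dyson series to observables and Wick-order after each step. Each vertex removes $j\in\{1,2,3,4\}$ factors and creates $4-j$. When $j=2$, its coefficient vanishes exactly where two-vector counting degenerates. This is the cancellation of irregular chains found in \cite{DH2}, but it now holds whatever surrounds the vertex. Wick hierarchies were developed in \cite{LM}, and a generator is split by chaos degree in \cite{GP}. Time-ordered graphs with resolvents come from \cite{EY,LS11}.
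\item The four kinds of vertex cost about $\beta t$, $\beta t^{1/2}$, $\beta$ and $\beta$. They change the degree by $2$, $0$, $-2$ and $-4$. The worst combination is two of the first kind for each one of the last. It costs $\beta^3t^2$, which gives the exponent $3/4$.
\item A bound uniform in $k$ needs more care. We combine a norm that remembers one linear constraint with a second count, run in the opposite direction.
\item To bound the solution itself, we write the square of an iterate as an observable evolved forward, backward and forward again. The same estimates then apply, and symplecticity gives stability.
\end{enumerate}

\subsection{Future horizons}
One expects \eqref{result} up to $N^{-\epsilon}\min(N,\Tk)$, and the full kinetic equation on the scale $\Tk$. We prove neither. Heuristically, collisions change the local energy density by $\beta^2t$, and so change phases by $\beta^3t^2$. Energy conservation removes the spatial mean of this effect. Removing its component of wavelength comparable to $t$ seems to require cancellations between different vertices, which our estimates do not detect.

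\section{Preparations and Main Tools}

This section puts the two equations in a common form and sets up the expansion. Implicit constants may depend on $\nin,\gamma,\epsilon$, and on the order and degree under consideration. They never depend on $N$, on times, or on wave numbers.

\subsection{Frequency renormalization}
Let $\T=\R/2\pi\Z$ and $\Theta=\frac\pi N\Z/2\pi\Z$. We write $\equiv$ for congruence modulo $\pi$. We write $\|x\|$ and $\|x\|_\pi$ for the distances from $x$ to $2\pi\Z$ and to $\pi\Z$. Put
\[
\nu(\theta)=2\sin\theta,\qquad\omega=|\nu|,\qquad\sigma=\operatorname{sgn}\nu,\qquad\n(\pm\pi k)=\nin(k)\quad(0\le k\le1).
\]
The function $\n$ is even and Lipschitz on $\T$. For a tuple $\bt$, let $\Omega(\bt)=\sum_i\nu(\theta_i)$.

Let $c_N=N^{-1}\sum_k\omega_k\nin(k)$. For \eqref{FPUT}, define $\lambda\ge1$ by $\lambda^3-\lambda=3\beta c_N$, and put $\mu=\beta/\lambda^3$ and $\vartheta=\frac12\log\lambda$. For \eqref{RFPUT}, put $\lambda=1+\frac32\beta c_N$, $\mu=\beta/\lambda$ and $\vartheta=0$. In both cases $\lambda-1$ and $\vartheta$ are $O(\beta)$. Define the canonical variables
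\begin{equation}\label{bog}
u_{\pi k}=ie^{i\pi k}\big(\cosh\vartheta\;b_k+\sinh\vartheta\;\bar b_{1-k}\big),\qquad u_{-\pi k}=\bar u_{\pi k}.
\end{equation}
Write $u_{\bt}=\prod_iu_{\theta_i}$ and $\partial_\theta=\partial/\partial u_\theta$. The Wick ordering of a polynomial $P$ is
\[
\wk P=\exp\Big(-\frac12\sum_\theta\n(\theta)\,\partial_\theta\partial_{-\theta}\Big)P .
\]
Finally let
\[
H_0=\sum_k\omega_k|u_{\pi k}|^2,\qquad V=\frac1{16N}\sum_{\theta_1+\dots+\theta_4\equiv0}w(\bt)\,u_{\bt}.
\]
For \eqref{FPUT} we take $w(\bt)=\prod_i\omega(\theta_i)^{1/2}$. For \eqref{RFPUT} we multiply this by $\one[\sum_i\sigma(\theta_i)=0]$. The labels $0$ and $\pi$ carry no variable, but $w$ vanishes there, so we may sum over all of $\Theta$.

\begin{lemma}
In both models the Hamiltonian is $\lambda(H_0+\mu\wk V)$ plus a constant.
\end{lemma}

\begin{proof}
For \eqref{FPUT}, the bracket in \eqref{bog} is $b_k$ with $\omega_k$ replaced by $\lambda\omega_k$. Hence
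\[
\frac12\sum_j(p_j^2+\lambda^2r_j^2)=\lambda H_0,\qquad r_j=(2N\lambda)^{-1/2}\sum_\theta\omega(\theta)^{1/2}u_\theta e^{2ij\theta}.
\]
It follows that $\frac14\sum_jr_j^4=\lambda^{-2}V$, and that $r_j^4=\wk{r_j^4}+6c_N\lambda^{-1}r_j^2+\text{const}$. Now use $\lambda^2=1+3\beta c_N/\lambda$. For \eqref{RFPUT} the Hamiltonian is $H_0+\beta V$, and $V=\wk V+\frac32c_NH_0+\text{const}$.
\end{proof}

From now on $u(t)$ denotes the flow of $H_0+\mu\wk V$. Time $t$ in the theorems corresponds to time $\lambda t$ for this flow.

\subsection{The generator on Wick polynomials}
The Poisson bracket is $\{F,G\}=-i\sum_\theta\sigma(\theta)\,\partial_\theta F\,\partial_{-\theta}G$. Put $\Lo_0=\{\cdot,H_0\}$ and $\Lo=\{\cdot,\wk V\}$. Since $\Lo_0$ commutes with Wick ordering, $\Lo_0\wk{u_{\bt}}=-i\Omega(\bt)\wk{u_{\bt}}$. Define
\[
S_j(\theta_1,\dots,\theta_j)=\sum_{i=1}^j\sigma(\theta_i)\prod_{l\ne i}\n(\theta_l).
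\]

\begin{lemma}\label{generator}
We have
\begin{equation}\label{gen}
\Lo\wk{u_{\bt}}=-\frac{3i}{2N}\sum_{j=1}^4\frac1{(4-j)!}\sum_{|J|=j}S_j(\bt_J)\sum_{\bp}w(-\bt_J,\bp)\wk{u_{\bt_{J^c}}u_{\bp}},
\end{equation}
where $J$ is a set of indices of $\bt$, and $\bp\in\Theta^{4-j}$ satisfies $\sum\bp\equiv\sum\bt_J$. Moreover,
\begin{equation}\label{null}
|S_2(\theta_1,\theta_2)|\,\big(\omega(\theta_1)\omega(\theta_2)\big)^{1/2}\lesssim\|\theta_1+\theta_2\| .
\end{equation}
\end{lemma}

\begin{proof}
Derivatives commute with Wick ordering, and Wick's product formula reads
\[
\wk P\wk Q=\sum_{l\ge0}\frac1{l!}\sum_{\bt\in\Theta^l}\prod_i\n(\theta_i)\wk{\partial_{\bt}P\;\partial_{-\bt}Q}.
\]
Applying it to the bracket and symmetrizing gives
\[
\{\wk P,\wk Q\}=-i\sum_{j\ge1}\frac1{j!}\sum_{\bt\in\Theta^j}S_j(\bt)\wk{\partial_{\bt}P\;\partial_{-\bt}Q}.
\]
Taking $P$ to be a monomial and $Q=V$ gives \eqref{gen}.

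For \eqref{null}, suppose first that $\sigma(\theta_1)=-\sigma(\theta_2)$. Then $|S_2|\le|\n(\theta_1)-\n(-\theta_2)|\lesssim\|\theta_1+\theta_2\|$. Otherwise $\omega(\theta_1)+\omega(\theta_2)=|\nu(\theta_1)+\nu(\theta_2)|\lesssim\|\theta_1+\theta_2\|$.
\end{proof}

We will also use that $w$ is bounded by a constant times the largest $\omega$ among any three of its arguments.

\subsection{Histories}
As a formal power series in $\mu$ acting on polynomials, let
\[
U(t)=e^{t(\Lo_0+\mu\Lo)}=\sum_{n\ge0}\mu^nU_n(t),\qquad U_n(t)=\int_{\substack{s_0+\dots+s_n=t\\ s_i\ge0}}e^{s_n\Lo_0}\Lo\cdots\Lo e^{s_0\Lo_0}\,ds,
\]
with the usual orientation when $t<0$. The generator is a derivation, so $U(t)$ is multiplicative, and its inverse is $U(-t)$. Comparing coefficients in $(U(t)F)\,G=U(t)(F\,U(-t)G)$ gives
\begin{equation}\label{echo}
\big(U_n(t)F\big)\,G=\sum_{a+b=n}U_a(t)\big(F\;U_b(-t)G\big).
\end{equation}

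\begin{definition}[Histories and decorations]
Start from $m$ \emph{root lines}. A \emph{history} of order $n$ is a sequence of vertices $v_1,\dots,v_n$. The vertex $v_i$ removes a set $J_i$ of $j\in\{1,2,3,4\}$ existing lines and creates $4-j$ new ones. We call $j$ its \emph{type}. A \emph{decoration} gives each line a label in $\Theta$, so that at each vertex the removed labels and the created labels have congruent sums.

We write $\bt^i$ for the labels present after $v_i$, and put $\Omega_i=\Omega(\bt^i)$. We write $x_i$ for the factor $|S_j|w$ that \eqref{gen} attaches to $v_i$.
\end{definition}

Say that $F$ has \emph{kernel} $f$ if $F=\sum_{\bt\in\Theta^m}f(\bt)\wk{u_{\bt}}$. No symmetry of $f$ is required. By \eqref{gen}, $U_n(t)F$ is a sum of $O(1)$ Wick polynomials, one for each history $\mathsf h$, with kernels satisfying
\begin{equation}\label{kernel}
|f_{\mathsf h}(\bt^n)|\lesssim N^{-n}\sum|f(\bt^0)|\,x_1\cdots x_n\,|I_t|,\qquad I_t=\int_{s_0+\dots+s_n=t}e^{-i\sum s_l\Omega_l}\,ds .
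\end{equation}
The sum is over decorations with the given final labels $\bt^n$.

\subsection{Admissible laws}
Call a law for $(u_\theta)$, with $u_{-\theta}=\bar u_\theta$, \emph{admissible} if:
\begin{enumerate}
\item it is invariant under $u\mapsto-u$, and each moment of $u_\theta$ is bounded;
\item the distinct families $\{u_\phi:\phi\equiv\pm\theta\}$ are independent;
\item $\E u_\theta u_\phi=\n(\theta)\one[\theta+\phi=0]+O(\beta)$.
\end{enumerate}
The law of $u(0)$ given by \eqref{DAT} and \eqref{bog} is admissible. Comparing generating functions gives
\begin{equation}\label{cum}
\E\wk{u_{\bt}}=\sum_{\text{partitions}}\ \prod_{\text{blocks }B}\kappa(\bt_B),
\end{equation}
where $\kappa$ is the joint cumulant, with $\n(\theta)\one[\theta+\phi=0]$ subtracted for pairs. A nonzero block has even size, and all its labels are $\equiv\pm\theta$ for one $\theta$. Pairs are $O(\beta)$. Larger blocks are $O(1)$, and vanish for Gaussian laws.

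\section{Main Estimates}

Here we bound the time integrals and state the two estimates from which the theorems follow. Given a parameter $\tau\ge1$, we write $X\lessapprox Y$ if $X\lesssim_\delta\tau^\delta Y$ for every $\delta>0$.

\subsection{The integral estimate}

\begin{lemma}\label{integral}
Let $n\ge1$, $\Lambda\ge1$ and $|t|\le\Lambda\tau$. Put $D_i=|\Omega_i-\alpha|+\tau^{-1}$. For a constant $C$ depending only on $n$ and $m$,
\[
|I_t|\lesssim\Lambda^{n+1}\int_{|\alpha|\le C}\frac{d\alpha}{D_0D_1\cdots D_n}.
\]
\end{lemma}

\begin{proof}
We may assume $t\ge0$. Then $I_t$ is the convolution of the functions $\one_{s>0}e^{-is\Omega_l}$. With $y=(\Lambda\tau)^{-1}$, Fourier inversion gives
\[
I_t=\frac{e^{yt}}{2\pi}\int_\R e^{-i\alpha t}\prod_{l=0}^n\frac1{y+i(\Omega_l-\alpha)}\,d\alpha .
\]
Each factor is $O(\Lambda/D_l)$. The $\Omega_l$ are bounded, so large $\alpha$ contribute $O(1)$, which the remaining range dominates.
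\end{proof}

\subsection{Bounds on the iterates}
Let $C_n(t,\theta)$ be the constant term in the Wick expansion of $U_n(t)|u_\theta|^2$.

\begin{proposition}[Bounds on histories]\label{bounds}
Let $1\le\tau\le N$, $\beta\tau^{2/3}\le1$, $\Lambda\ge1$ and $|t|\le\Lambda\tau$. For every admissible law and every $n\ge1$,
\begin{align}
\E|U_n(t)u_\theta|^2&\lessapprox N\Lambda^{2n+3}\tau^{4n/3},\label{Ba}\\
\big|\E\,U_n(t)(u_\theta u_{\theta'})\big|&\lessapprox\Lambda^{n+1}\tau^{2n/3},\label{Bb}\\
\big|\E\,U_n(t)|u_\theta|^2-C_n(t,\theta)\big|&\lessapprox\Lambda^{n+1}\tau^{2n/3}\big(\beta\tau^{1/3}+\tau^{2/3}N^{-1}\big),\label{Bc}\\
|C_n(t,\theta)|&\lessapprox\Lambda^{n+1}\tau^{(2n-1)/3}.\label{Bd}
\end{align}
For Gaussian laws the term $\tau^{2/3}N^{-1}$ may be omitted.
\end{proposition}

\begin{proposition}[Bound on the remainder]\label{remainder}
Let $T_1\le N^2$ and $\epsilon'\in(0,1)$. Suppose that for all admissible laws, all $n\ge1$, all $\theta$ and $0\le t\le T_1$,
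\begin{equation}\label{hyp}
\E|\mu^nU_n(t)u_\theta|^2\lesssim N^{2-2\epsilon'n}.
\end{equation}
Then for every $A$ there is $L$ such that, for the data \eqref{DAT} and $0\le t\le T_1$,
\[
\E\big[u_\theta(t)u_{\theta'}(t)\big]=\sum_{n\le L}\mu^n\,\E\,U_n(t)(u_\theta u_{\theta'})+O(N^{-A}).
\]
\end{proposition}

\subsection{Plan for the rest of the paper}
Section \ref{s:count} contains the counting estimates and the limit of the second iterate. The two propositions are proved in Sections \ref{s:hist} and \ref{s:rem}, and the theorems in Section \ref{s:main}.

\section{Counting Estimates}\label{s:count}

\subsection{Two-vector and three-vector counting}
In this subsection $1\le\tau\le N$, $a\in\R$ and $K,K'\in\Theta$. The summands below change by a bounded factor when the labels move by $O(1/N)$. It is therefore enough to prove the integral versions of the bounds, and we prove those for all $\tau\ge1$ and $K,K'\in\T$.

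\begin{proposition}[Two-vector counting]\label{two}
We have
\begin{align}
\frac1N\sum_{\theta_1+\theta_2=K}\frac1{|\Omega(\bt)-a|+\tau^{-1}}&\lesssim\Big(\frac\tau{\|K\|+\tau^{-1}}\Big)^{1/2},\label{C2}\\
\frac1{N^2}\sum_{\theta_1+\theta_2=K}\ \sum_{\theta_3+\theta_4=K'}\frac1{|\Omega(\bt)-a|+\tau^{-1}}&\lessapprox\frac1{\min(\|K\|,\|K'\|)+\tau^{-1}}.\label{C22}
\end{align}
\end{proposition}

\begin{proof}
Both sums are $O(\tau)$, so we may assume that the distances on the right exceed $1/\tau$. If $\theta_1+\theta_2=K$, then $\nu(\theta_1)+\nu(\theta_2)=A\cos(\theta_1-K/2)$ with $|A|\sim\|K\|$. The image of $d\theta_1$ under this map has density $2(A^2-y^2)^{-1/2}$. It gives mass $O((\delta/|A|)^{1/2})$ to any interval of length $\delta$. Summing over dyadic $\delta\ge1/\tau$ proves \eqref{C2}.

For $1\le p<2$ this density has $L^p$ norm $O_p(|A|^{-1/2})$. By Young's inequality, the convolution of the two densities in \eqref{C22} has $L^q$ norm $O_q(1/\min(\|K\|,\|K'\|))$ for each $q<\infty$. H\"older's inequality then gives \eqref{C22} with a loss $\tau^{1/q}$.
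\end{proof}

Let $M_K=\{\bp\in\T^3:\phi_1+\phi_2+\phi_3=K\}$, with coordinates $(\phi_1,\phi_2)$. On $M_K$ put
\[
\omega_*=\max_i\omega(\phi_i),\qquad\Delta=\max_{i,l}|\cos\phi_i-\cos\phi_l|\sim|\nabla\Omega| .
\]
The critical points of $\Omega$ on $M_K$ are the permutations of $(K,K,-K)$ and the three points $(x,x,x)$ with $3x=K$. Let $d$ be the distance to this set.

\begin{lemma}\label{crit}
We have $\Delta\gtrsim d\,(\omega_*+d)$.
\end{lemma}

\begin{proof}
Given $x,y$, let $p\le q$ be the two numbers $|\sin\frac{x\pm y}2|$. Then $|\cos x-\cos y|=2pq$, $|\sin y|\le2q$ and $p\sim\min_\pm\|x\pm y\|$. Assume $\omega(\phi_3)=\omega_*$, and take $y=\phi_3$ and $x=\phi_1,\phi_2$. This gives $\Delta\gtrsim d'(\omega_*+d')$, where $d'=\max_{i=1,2}\min_\pm\|\phi_i\pm\phi_3\|$. Also $l\phi_3=K+O(d')$ for some $l\in\{3,1,-1\}$. Solving this equation exactly produces a critical point at distance $O(d')$, so $d\lesssim d'$.
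\end{proof}

\begin{proposition}[Three-vector counting]\label{three}
We have
\begin{equation}\label{C3}
\frac1{N^2}\sum_{\bp\in M_K\cap\Theta^3}\frac{\omega_*+\tau^{-1}}{|\Omega(\bp)-a|+\tau^{-1}}\lesssim\log^2(2\tau).
\end{equation}
\end{proposition}

\begin{proof}
The term $\tau^{-1}$ in the numerator contributes $O(1)$. By symmetry, restrict to the region where $\Delta=|\cos\phi_1-\cos\phi_2|$, and integrate first in $\phi_1$ with $\phi_3$ fixed. Along this circle $\Omega$ has at most two intervals of monotonicity, and $|\Omega'|=2\Delta$ in our region. Let $d_3$ be the distance from $\phi_3$ to the third coordinates of the critical points. Lemma \ref{crit} gives $\omega_*\lesssim\Delta/d_3$. The inner integral is therefore $O(\min(\tau,d_3^{-1}\log2\tau))$, and integration in $\phi_3$ gives \eqref{C3}.
\end{proof}

\subsection{Convergence of the second iterate}
Fix $\theta=\pi k$. For $K\in\{\theta,\theta+\pi\}$ and $\bp\in M_K$, we write in the rest of this section
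\[
\Omega=\Omega(-\theta,\bp),\qquad W=-w(-\theta,\bp)^2S_4(-\theta,\bp).
\]
The function $W$ vanishes wherever a sign $\sigma(\phi_i)$ changes. It is therefore Lipschitz, with $|W|\lesssim\omega(\theta)\omega_*^3$ and $|\nabla W|\lesssim\omega_*^2$. Let
\[
\Phi_t(x)=\frac{1-\cos tx}{\pi tx^2},\qquad\Sigma(t)=\sum_K\frac1{N^2}\sum_{M_K\cap\Theta^3}W\Phi_t(\Omega),\qquad\Sigma_\infty(t)=\sum_K\frac1{\pi^2}\int_{M_K}W\Phi_t(\Omega).
\]
The kernel $\Phi_t$ has integral $1$, and $\Phi_t(x)\lesssim t^{-1}(|x|+t^{-1})^{-2}$.

We record two facts. First, integrating \eqref{C2} in the remaining variable gives
\begin{equation}\label{crude}
\int_{M_K}\frac1{|\Omega|+\tau^{-1}}\lesssim\tau^{1/2}.
\end{equation}
Second, a level set of $\Omega$ meets all but finitely many coordinate circles in at most two points. Its length inside a disc of radius $r$ is therefore $O(r)$.

\begin{proposition}\label{second}
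Uniformly in $k$, for $t\ge1$ we have $\Sigma_\infty(t)=\frac{16}3\K(\nin)(k)+O(t^{-1/8})$. For $1\le t\le N$ we have $|\Sigma(t)-\Sigma_\infty(t)|\lesssim tN^{-1}\log^2(2t)$.
\end{proposition}

\begin{proof}
We have $|\nabla(W\Phi_t(\Omega))|\lesssim t\,\omega_*/(|\Omega|+t^{-1})$, so the second claim follows from \eqref{C3}. The first claim rests on the inequality
\begin{equation}\label{key}
|W|\lesssim|\Omega|+|\nabla\Omega| .
\end{equation}
We check it first at the critical points.
\begin{itemize}
\item At $(K,K,-K)$ with $K=\theta$, we have $S_4=0$.
\item At $(K,K,-K)$ with $K=\theta+\pi$, we have $|\Omega|=2\omega(\theta)\gtrsim|W|$.
\item At $(x,x,x)$, put $s=\sin x$. Then $\sin\theta=\pm(3s-4s^3)$, so $\Omega/2$ is $4s^3$ or $6s-4s^3$. Thus $|\Omega|\gtrsim|s|^3\gtrsim|W|$.
\end{itemize}
Between any point and the nearest critical point, $W$ changes by $O(d(\omega_*+d)^2)$ and $\Omega$ changes by $O(d^2(\omega_*+d))$. Both are $O(\Delta)$ by Lemma \ref{crit}. This proves \eqref{key}. In particular $\int W\boldsymbol\delta(\Omega)=\int_{\Omega=0}W|\nabla\Omega|^{-1}$ is absolutely convergent and bounded.

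Let $\delta=t^{-1/4}$. Use a smooth cutoff in $|\nabla\Omega|/\delta$ to write $W=W'+W''$, where $|\nabla\Omega|\le2\delta$ on the support of $W'$ and $|\nabla\Omega|\ge\delta$ on the support of $W''$.

By Lemma \ref{crit}, $W'$ is supported in six discs of radius $O(\delta^{1/2})$. Then \eqref{key}, \eqref{crude} and the coarea formula give
\[
\int|W'|\Phi_t(\Omega)\lesssim t^{-1/2}+\delta^{1/2},\qquad\int|W'|\boldsymbol\delta(\Omega)\lesssim\delta^{1/2}.
\]
The function $\varrho(a)=\int W''\boldsymbol\delta(\Omega-a)$ is continuous and compactly supported. Its distributional derivative is $\int\operatorname{div}(W''\nabla\Omega/|\nabla\Omega|^2)\,\boldsymbol\delta(\Omega-a)=O(\delta^{-3})$. Hence $\int\Phi_t\varrho=\varrho(0)+O(\delta^{-3}t^{-1}\log2t)$. Altogether,
\[
\Sigma_\infty(t)=\sum_K\pi^{-2}\int_{M_K}W\boldsymbol\delta(\Omega)+O(t^{-1/8}).
\]

Since $|\sin(x+y)|<|\sin x|+|\sin y|$ when $\sin x\sin y\ne0$, the conditions $\Omega=0$ and $w\ne0$ force exactly one $\sigma(\phi_i)$ to be negative. The three choices of $i$ contribute equally. For $\bp=(\pi k_1,-\pi k_2,\pi k_3)$, the function $W$ is $\frac{16}9$ times the integrand in \eqref{KIN}. This gives the constant $\frac{16}3$.
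\end{proof}

The next result is needed only for Theorem \ref{main2}.

\begin{proposition}\label{beyond}
There is an absolute constant $c_0>0$ such that $|\Sigma(t)-\Sigma_\infty(t)|\lesssim N^{-c_0}$ for $N^{1-c_0}\le t\le N^{1+c_0}$, uniformly in $k$.
\end{proposition}

\begin{proof}
Let $G(x)=N^{-1}(|x|+N^{-1})^{-2}$, so that $\Phi_t\lesssim N^{c_0}G$. By \eqref{crude}, a piece $W'$ of $W$ with Lipschitz constant $O(N^{1/4})$ contributes
\[
O\Big(N^{c_0}\int|W'|\,G(\Omega)+N^{c_0-1/4}\Big)
\]
to both $\Sigma$ and $\Sigma_\infty$. Call $W'$ \emph{negligible} if $\int|W'|G(\Omega)$ is bounded by a fixed negative power of $N$. Put $r=N^{-a}$. We choose $a>0$ small, and then $c_0$ much smaller.

If $K=\theta$, then $|\Omega|=8\prod_{i<l}|\sin\frac{\phi_i+\phi_l}2|$, and $W$ vanishes on the three lines $\phi_i+\phi_l=0$. Thus $|W|\lesssim\min(\omega_*^3,|\Omega|^{1/3})\le\omega_*|\Omega|^{2/9}$, and $W$ is negligible by \eqref{C3}. If $\omega(\theta)\le r$, then $|W|\lesssim r\omega_*$ is negligible for the same reason. So let $K=\theta+\pi$ and $\omega(\theta)\ge r$.

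The level curves of $\Omega$ have curvature $|\mathfrak c|/|\nabla\Omega|^3$, where
\[
\mathfrak c=(\partial_2\Omega)^2\partial_1^2\Omega-2\,\partial_1\Omega\,\partial_2\Omega\,\partial_1\partial_2\Omega+(\partial_1\Omega)^2\partial_2^2\Omega .
\]
We claim that the algebraic set $\{\Omega=\mathfrak c=0\}$ is finite. Otherwise it contains a line segment, and by analyticity $\sum_i\sin(\phi_i+sv_i)=\sin\theta$ for all real $s$, where $v\ne0$ and $\sum v_i=0$. Averaging in $s$ shows that some $v_i$ vanishes, say $v_3$, and that $\sin\phi_3=\sin\theta$. The other two terms then cancel, so $\phi_1+\phi_2=0$ and $\phi_3=\theta+\pi$. This contradicts $\sin\theta\ne0$.

These finite sets form a semialgebraic family in the sines and cosines of the angles, so each has at most $M$ points for an absolute $M$. Let $g(r)$ be the supremum of those $\delta\le1$ for which, whenever $\omega(\theta)\ge r$, the set $\{|\Omega|\le\delta,\ |\mathfrak c|\le\delta\}$ is covered by $M$ chordal discs of radius $r$. The function $g$ is semialgebraic, and it is positive by compactness. A positive semialgebraic function is bounded below by a power near $0$ \cite[Section 2.6]{BCR}. So this covering holds with $\delta=r^{C}$ for an absolute $C\ge1$.

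Use a smooth cutoff in $\mathfrak c/\delta$ to split off the part of $W$ where $|\mathfrak c|\le\delta$. Where $|\Omega|\ge\delta$ we have $G(\Omega)\le N^{-1}\delta^{-2}$. On the $M$ discs, \eqref{key} gives the bound $O(r+N^{-1/2})$ as before. So this part is negligible.

On the remaining part, $|\nabla\Omega|\gtrsim\delta^{1/2}$ and the curvature is $\gtrsim\delta$. Mollify $W$ at scale $\delta^2$ before applying the cutoff. The error $O(\delta^{3/2})$ is negligible. Call the result $W_1$. By Poisson summation, it remains to bound
\[
\sum_{m\in\Z^2\setminus\{0\}}\Big|\int_{M_K}W_1\Phi_t(\Omega)\,e^{2iN(m_1\phi_1+m_2\phi_2)}\Big| .
\]
Derivatives of order $l$ of the amplitude are $O(t^{l+1})$. Integration by parts therefore disposes of $|m|\ge N^{1/10}$. For the other $m$, use the coarea formula and apply van der Corput's lemma \cite[Chapter VIII]{Stein} on each level curve. Each term is $O(\delta^{-C'}(N|m|)^{-1/2})$ for an absolute $C'$. Their sum is $O(\delta^{-C'}N^{-7/20})$, which suffices when $a$ is small.
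\end{proof}

\section{Bounds on Histories}\label{s:hist}

In this section we prove Proposition \ref{bounds}. The parameter $\Lambda$ enters only through Lemma \ref{integral}, once for each operator $U_n$, so we take $\Lambda=1$. Put $\varkappa=\tau^{-1/3}$.

\subsection{Summing over removed lines}
For a kernel $f$ on $\Theta^m$ and a set $J$ of $j$ indices, define
\[
\Top_Jf(\bt_{J^c},\bp)=\sup_{a\in\R}\frac1N\sum_{\bt_J:\ \sum\bt_J\equiv\sum\bp}\frac{|S_j(\bt_J)|\,w(-\bt_J,\bp)\,|f(\bt)|}{|\Omega(\bt_J)-a|+\tau^{-1}} .
\]
For $j=2$, also define $\Top_J'f=N^{-1}\sum|f(\bt)|$, with the same range of summation.

Insert Lemma \ref{integral} into \eqref{kernel}. Sum over the labels removed by $v_1$, then over those removed by $v_2$, and so on. At $v_i$ use the factor $x_i/D_{i-1}$. Finally use $\int_{|\alpha|\le C}D_n^{-1}d\alpha\lessapprox1$. This gives
\begin{equation}\label{forward}
|f_{\mathsf h}|\lessapprox\Top_{J_n}\cdots\Top_{J_1}f .
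\end{equation}

\begin{definition}
Let $\|f\|_0=(N\varkappa)^{m/2}\sup|f|$. A \emph{mark} is a function
\[
e_{S,c}(\bt)=N\,\one\Big[\sum_{i\in S}\theta_i\equiv c\Big],\qquad c\in\Theta,\quad|S|\text{ odd}.
\]
Let $\|f\|_*$ be the infimum of $\varkappa A+\sum A_{S,c}$ over all nonnegative coefficients such that
\[
(N\varkappa)^{m/2}|f|\le A+\sum_{S,c}A_{S,c}\,e_{S,c}.
\]
\end{definition}

\begin{lemma}\label{step}
We have
\[
\|\Top_Jf\|_0\lessapprox\tau^{2/3}\|f\|_0,\qquad\|\Top_Jf\|_*\lessapprox\tau^{2/3}\|f\|_*,\qquad\|\Top'_Jf\|_*\lesssim\|f\|_* .
\]
\end{lemma}

\begin{proof}
The degree changes by $4-2j$, and $\Top_J$ is monotone and subadditive. It is therefore enough to bound $g'=(N\varkappa)^{2-j}\Top_Jg$ when $g=1$ and when $g$ is a mark.

Let $g=1$. For $j=1$ the sum has two terms, and $N\Top_J1\lesssim\tau$. For $j=2$, \eqref{null} and \eqref{C2} give $\Top_J1\lesssim\tau^{1/2}$. For $j=3$, \eqref{C3} gives $N^{-1}\Top_J1\lessapprox1$. For $j=4$, fixing one label and using \eqref{C3} gives $N^{-2}\Top_J1\lessapprox1$. Hence
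\begin{equation}\label{costs}
g'\lessapprox\tau^{2/3},\quad\tau^{1/2},\quad\tau^{1/3},\quad\tau^{2/3}\qquad\text{for }j=1,2,3,4 .
\end{equation}
This proves the first claim, and the second for constants.

Let $g=e_{S,c}$. If $J$ is disjoint from $S$, the mark does not involve $\bt_J$. If $J\subset S$, it equals the mark $e_{S',c}$, where $S'$ consists of $S\setminus J$ and all created lines. This set is odd. In both cases \eqref{costs} applies.

Otherwise $J$ splits into two nonempty parts $J\cap S$ and $J\setminus S$, and the sum of each part is prescribed modulo $\pi$. One summation is lost, which absorbs the factor $N$ in the mark. There are four cases, according to the sizes of the parts.

\emph{Sizes $1$ and $1$.} Then $g'\lesssim\tau$. This constant has weight $\varkappa\tau=\tau^{2/3}$ in the norm.

\emph{Sizes $1$ and $3$.} By \eqref{C3}, $g'\lessapprox\varkappa^{-2}$, which has weight $\tau^{1/3}$.

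\emph{Sizes $1$ and $2$.} The sum of the pair is $\equiv\pm K$, where $K=\sum_{S'}\theta_i-c$. Here $S'=S\setminus J$ if the pair lies in $S$. Otherwise $S'$ is $S\setminus J$ together with the created line. In both cases $S'$ is odd. By \eqref{C2},
\[
g'\lesssim\varkappa^{-1}\Big(\frac\tau{\|K\|_\pi+\tau^{-1}}\Big)^{1/2}.
\]
Where $\|K\|_\pi\ge\varkappa$, this is at most the constant $\varkappa^{-1}\tau^{2/3}$, which has weight $\tau^{2/3}$. The rest is a combination of the marks $e_{S',c+h}$ with total weight
\[
\frac1{N\varkappa}\sum_{h\in\frac\pi N\Z,\ |h|<\varkappa}\Big(\frac\tau{|h|+\tau^{-1}}\Big)^{1/2}\lesssim\varkappa^{-1}(\tau\varkappa)^{1/2}=\tau^{2/3}.
\]

\emph{Sizes $2$ and $2$.} Both pair sums are $\equiv\pm K$, with $K$ as above and $S'=S\setminus J$. By \eqref{C22}, $g'\lessapprox\varkappa^{-2}(\|K\|_\pi+\tau^{-1})^{-1}$. This is a combination of marks with total weight $\lessapprox\varkappa^{-2}=\tau^{2/3}$.

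Finally, $\Top'_J$ sends constants and unsplit marks to bounded multiples of constants and marks. It sends split marks to $O(1)$.
\end{proof}

\begin{lemma}\label{expect}
Let $F$ have kernel $f$ on $\Theta^m$, and put $\xi=\beta\tau^{1/3}+\tau^{2/3}N^{-1}\le2$. If $m=0$, then $|F|=\|f\|_0=\varkappa^{-1}\|f\|_*$. If $m\ge1$, then for an admissible law
\[
|\E F|\lesssim\xi\min\big(\|f\|_0,\ \varkappa^{-1}\|f\|_*\big).
\]
For Gaussian laws the term $\tau^{2/3}N^{-1}$ may be omitted from $\xi$.
\end{lemma}

\begin{proof}
Use \eqref{cum}. For a block $B$, the quantity $(N\varkappa)^{-|B|/2}\sum_{\bt_B}|\kappa(\bt_B)|$ is $O(\beta/\varkappa)$ if $|B|=2$. It is $O(N^{-1}\varkappa^{-2})$ if $|B|\ge4$. So each block contributes $O(\xi)$, which handles constants.

For a mark $e_{S,c}$, some block meets $S$ in an odd number of indices. If its labels are $\equiv\pm\theta$, the mark prescribes an odd multiple of $\theta$ once the other blocks are fixed. This leaves $O(1)$ values of $\theta$, and so absorbs the factor $N$.
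\end{proof}

\begin{proof}[Proof of \eqref{Ba}, \eqref{Bb} and \eqref{Bc}]
For $n\ge1$ the operator $U_n$ kills constants, so we may replace $u_\theta u_{\theta'}$ by $\wk{u_\theta u_{\theta'}}$. Its kernel is at most $\one[\theta_1\equiv\theta]$, and so has $\|f\|_*\le\varkappa$. By \eqref{forward} and Lemma \ref{step}, $\|f_{\mathsf h}\|_*\lessapprox\varkappa\tau^{2n/3}$. Lemma \ref{expect} now gives \eqref{Bb} and \eqref{Bc}.

For \eqref{Ba}, take $F=u_\theta$ and $G=U_n(t)u_{-\theta}$ in \eqref{echo}:
\[
|U_n(t)u_\theta|^2=\sum_{a+b=n}U_a(t)\big(u_\theta\;U_b(-t)U_n(t)u_{-\theta}\big).
\]
The kernel of $u_{-\theta}$ has $\|\cdot\|_0\le N^{1/2}$. By Wick's product formula, multiplication by $u_\theta$ costs $O(N^{1/2})$ in this norm. Each term contains $2n$ vertices, each costing $\lessapprox\tau^{2/3}$. Lemma \ref{expect} completes the proof.
\end{proof}

\subsection{Summing over created lines}
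For the constant term, the preceding argument loses a factor $\tau^{1/3}$. We recover it by summing in the opposite order.

\begin{proof}[Proof of \eqref{Bd}]
Fix a history with root labels $\theta,-\theta$ and no line left at the end. Let $n_j$ be the number of vertices of type $j$. The last vertex has type $4$, and counting lines gives
\begin{equation}\label{lines}
n_1=n_3+2n_4-1,\qquad n=n_2+2n_3+3n_4-1 .
\end{equation}
We must bound
\begin{equation}\label{target}
\int_{|\alpha|\le C}N^{-n}\sum_{\text{decorations}}\frac{x_1\cdots x_n}{D_0D_1\cdots D_n}\,d\alpha,\qquad\text{where }D_0=|\alpha|+\tau^{-1}.
\end{equation}

\emph{Step 1: vertices of type $2$.} Suppose $v_i$ removes labels $\theta_1,\theta_2$ and creates labels with sum $K_i\in\T$. We claim that
\begin{equation}\label{dich}
x_i\lesssim\|K_i\|+D_i+D_{i-1}.
\end{equation}
If $\theta_1+\theta_2=K_i$, this follows from \eqref{null}. Otherwise $\theta_1+\theta_2=K_i+\pi$. Then $\nu(\theta_2)=\nu(\theta_1)+O(\|K_i\|)$, while the two created frequencies sum to $O(\|K_i\|)$. So $\Omega_{i-1}-\Omega_i=2\nu(\theta_1)+O(\|K_i\|)$. Since $x_i\lesssim\omega(\theta_1)+\|K_i\|$, the claim follows.

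Consider first the part of \eqref{target} where $x_i\lesssim D_{i-1}$ for some $v_i$ of type $2$. There we may replace $\Top_{J_i}$ by $\Top'_{J_i}$ in \eqref{forward}. By Lemmas \ref{step} and \ref{expect}, this part is $\lessapprox\tau^{2(n-1)/3}$, which suffices.

On the remaining part, \eqref{dich} shows that $x_i\lesssim y_i$ for every $i$, where
\[
y_i=\begin{cases}\omega_*+\tau^{-1}&\text{for type }1,\\ \|K_i\|+D_i&\text{for type }2,\\ 1&\text{for types }3,4.\end{cases}
\]
Here $\omega_*$ refers to the three created labels. The function $Y=\prod_{i=1}^ny_i/D_i$ is defined for arbitrary labelings. It changes by a bounded factor when the labels move by $O(1/\tau)$.

\emph{Step 2: relaxing the constraints at vertices of type $4$.} Let $\Gamma$ be the graph on $v_1,\dots,v_n$ whose edges are the non-root lines. The first vertex of each component of $\Gamma$ removes a root line. Every vertex meets four lines, so each component removes an even number of root lines. As there are only two root lines, $\Gamma$ is connected.

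For each vertex $v\ne v_n$ of type $4$, fix a path in $\Gamma$ from $v$ to $v_n$. Choose $h_v\in\frac\pi N\Z\cap[0,\pi/\tau)$, which can be done in at least $N/\tau$ ways. Shift the labels along the path by $\pm h_v$, with signs chosen to preserve the congruence at the intermediate vertices. After all these shifts, the congruence holds at every vertex of type $1$, $2$ or $3$, and its defect at $v$ is $h_v$. The new labeling thus determines all the $h_v$, and hence the original decoration. Therefore
\[
\sum_{\text{decorations}}Y\lesssim(\tau/N)^{n_4-1}\sum\nolimits'Y,
\]
where $\sum'$ is over labelings with the given root labels and no constraint at vertices of type $4$.

\emph{Step 3: summation.} In $\sum'$, sum over the labels created at $v_n$, then at $v_{n-1}$, and so on. At $v_i$ use the factor $y_i/D_i$, which involves no label created later. By \eqref{C3} and \eqref{C2}, these sums are
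\[
\lessapprox N^2,\quad N\tau^{1/2},\quad\tau,\quad\tau\qquad\text{for types }1,2,3,4 .
\]
Also $\int_{|\alpha|\le C}D_0^{-1}d\alpha\lessapprox1$. By \eqref{lines}, the remaining part of \eqref{target} is
\[
\lessapprox N^{n_1-n_3-2n_4+1}\,\tau^{n_2/2+n_3+2n_4-1}\le\tau^{(2n-1)/3}.\qedhere
\]
\end{proof}

\section{The Remainder}\label{s:rem}

In this section we prove Proposition \ref{remainder}. We use one standard probabilistic result.

\begin{lemma}[Hypercontractivity]\label{hyper}
If $P$ is a polynomial of degree at most $d$ in the variables $\eta_k,\bar\eta_k$, then $\|P\|_{L^p}\le C_{p,d}\|P\|_{L^2}$ for $2\le p<\infty$. The constant does not depend on $N$.
\end{lemma}

See \cite[Chapter 5]{Jan} for Gaussians and \cite{Wei} for uniform phases.

\begin{proof}[Proof of Proposition \ref{remainder}]
Below, $C$ denotes absolute constants, in particular independent of $L$. Implicit constants may depend on $L$. In the real coordinates $\sqrt2\operatorname{Re}u_{\pi k}$, $\sqrt2\operatorname{Im}u_{\pi k}$, the equation is
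\[
\dot u=X(u)=\mathbb S\nabla(H_0+\mu\wk V)(u),
\]
with $\mathbb S$ constant, orthogonal and antisymmetric. The field $X$ is a cubic polynomial with coefficients $O(N^C)$. Let $u^{(n)}(t)=(\mu^nU_n(t)u_\theta)_\theta$, viewed as a polynomial function of the initial datum $z$. Let $D$ denote differentiation in $z$.

\emph{Step 1: bounds on the iterates and their derivatives.} Fix $\phi$, and let $\zeta$ be an independent complex Gaussian of variance $\beta$. Form $z'$ by adding $\zeta$ to $z_\phi$ and $\bar\zeta$ to $z_{-\phi}$. The law of $z'$ is admissible. If $F$ is a polynomial of bounded degree, then $F(z')$ is a polynomial in $\zeta,\bar\zeta$, and the coefficient of $\zeta$ is $\partial_\phi F(z)$. Equivalence of norms in finite dimension gives
\[
\beta\,\E|\partial_\phi F(z)|^2\lesssim\E|F(z')|^2 .
\]
Together with \eqref{hyp} and Lemma \ref{hyper}, this shows that for all $n\ge0$ and $p<\infty$,
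\begin{equation}\label{Lp}
\|u^{(n)}(t)\|_{L^p}+\|Du^{(n)}(t)\|_{L^p}\lesssim_pN^{C-\epsilon'n}.
\end{equation}

Since $U(t)$ is multiplicative, the series $\sum u^{(n)}$ solves the equation order by order. So $\dot u^{(n)}$ is a sum of linear terms in $u^{(n)}$ and $u^{(n-1)}$, and of trilinear terms whose orders add up to $n-1$. By H\"older's inequality and integration in time, \eqref{Lp} remains true with the supremum over $t\le T_1$ inside the norms. Let $A'$ be large. By Markov's inequality, outside an event of probability at most $N^{-A'}$,
\begin{equation}\label{good}
\sup_{t\le T_1}\big(|u^{(n)}|+|Du^{(n)}|\big)\le N^{C-\epsilon'n}\qquad(n\le L).
\end{equation}

\emph{Step 2: stability.} Assume \eqref{good}. Put $a=\sum_{n\le L}u^{(n)}$, $e=\dot a-X(a)$ and $J=Da$. Every term of $e$ has total order at least $L$ in the iterates. Hence
\[
|a|+|J|\lesssim N^C,\qquad|e|+|De|\lesssim N^{C-\epsilon'L}.
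\]
We have $\dot J=DX(a)J+De$ and $J(0)=I$. Since $X$ is Hamiltonian, the terms containing $DX(a)$ cancel in $\frac d{dt}(J^{\mathsf T}\mathbb SJ)$. Thus $|J^{\mathsf T}\mathbb SJ-\mathbb S|\le\frac12$ for large $L$ and $N$, and so $|J^{-1}|\le2|J|$.

Write the true solution as $u=a+Jy$. Then $y(0)=0$ and
\[
J\dot y=-e-(De)y+\big[X(a+Jy)-X(a)-DX(a)Jy\big].
\]
While $|y|\le1$, this gives $|\dot y|\lesssim N^C(N^{-\epsilon'L}+|y|^2)$. For large $L$, a continuity argument yields $|u-a|\lesssim N^{C-\epsilon'L}$ on $[0,T_1]$.

\emph{Step 3: expectations.} Conservation of energy and $\omega_k\ge4/N$ give $|u(t)|^2\lesssim N^C(1+|z|^4)$ for every $z$. With \eqref{Lp} and Cauchy--Schwarz, the exceptional event contributes $O(N^{C-A'/2})$ to $\E(u_\theta u_{\theta'}-a_\theta a_{\theta'})$. Finally,
\[
a_\theta a_{\theta'}-\sum_{n\le L}\mu^nU_n(t)(u_\theta u_{\theta'})=\sum_{\substack{l,l'\le L\\ l+l'>L}}u^{(l)}_\theta u^{(l')}_{\theta'},
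\]
whose expectation is $O(N^{C-\epsilon'L})$. Choosing $L$ and $A'$ large completes the proof.
\end{proof}

\section{Proof of the Main Theorems}\label{s:main}

Let $\theta=\pi k$ and $s=\lambda t$. We first compute the lowest orders.

\emph{Order $0$.} By \eqref{bog}, $\E|u_\theta(0)|^2=\nin(k)+O(\beta^2)$.

\emph{Order $1$.} Since $S_2(\theta,-\theta)=0$, only type $1$ contributes to $\Lo|u_\theta|^2$. Thus $U_1(s)|u_\theta|^2$ is a sum of monomials $\wk{u_{\mp\theta}u_{\phi_1}u_{\phi_2}u_{\phi_3}}$ with coefficients $O(s/N)$. By \eqref{cum}, the sum over $\bp$ of the moduli of their expectations is $O(N\beta^2+1)$. Therefore
\begin{equation}\label{first}
\big|\mu\,\E\,U_1(s)|u_\theta|^2\big|\lesssim\beta^2s\,\big(\beta+N^{\gamma-1}\big).
\end{equation}

\emph{Order $2$.} A constant term arises only from a vertex of type $1$ followed by one of type $4$. The first vertex acts on $u_\theta$ or on $u_{-\theta}$, and these two contributions are complex conjugates. By \eqref{gen}, with the notation of Section \ref{s:count},
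\begin{equation}\label{C2formula}
C_2(s,\theta)=\frac3{8N^2}\sum_{\sum\bp\equiv\theta}W\cdot2\operatorname{Re}\int_0^s(s-s')e^{-is'\Omega}\,ds'=\frac{3\pi s}4\,\Sigma(s).
\end{equation}

Inverting \eqref{bog} also gives
\begin{multline}\label{back}
\big|\E|b_k(t)|^2-\E|u_\theta(s)|^2\big|\\
\lesssim\beta^2\big(\E|u_\theta(s)|^2+\E|u_{\pi-\theta}(s)|^2\big)+\beta\,\big|\E\,u_\theta(s)u_{\pi-\theta}(s)\big| .
\end{multline}

\begin{proof}[Proof of Theorem \ref{main}]
For large $N$ we have $1\le s\le2T\le N$ and $\beta(2T)^{2/3}\le2N^{-2\epsilon/3}$. Taking $\tau=2T$ and $\Lambda=1$ in \eqref{Ba} verifies \eqref{hyp} with $T_1=2T$ and $\epsilon'=2\epsilon/3$. So Proposition \ref{remainder} applies, and we take $A=3$.

Now use Proposition \ref{bounds} with $\tau=s$ and $\Lambda=1$, and put $\rho=\beta s^{2/3}\lesssim N^{-2\epsilon/3}$. By \eqref{Bc} and \eqref{Bd},
\begin{align*}
\mu^n\big|\E\,U_n(s)|u_\theta|^2-C_n(s,\theta)\big|&\lessapprox\beta^2s\,\rho^{n-2}(\rho+s/N)&&(n\ge2),\\
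\mu^n|C_n(s,\theta)|&\lessapprox\beta^2s\,\rho^{n-2}&&(n\ge3).
\end{align*}
These terms and \eqref{first} are $O(\beta^2tN^{-c})$ for some $c>0$. We have $\mu^2s=\beta^2t\,(1+O(\beta))$. Hence \eqref{C2formula} and Proposition \ref{second} give
\[
\E|u_\theta(s)|^2=\nin(k)+4\pi\beta^2t\,\K(\nin)(k)+O\big(\beta^2t\,(t^{-1/8}+N^{-c})\big).
\]
Finally, $\E\,u_\theta(0)u_{\pi-\theta}(0)=O(\beta)$. Proposition \ref{remainder} and \eqref{Bb} then give $|\E\,u_\theta(s)u_{\pi-\theta}(s)|\lesssim\beta s^{3/4}$. So the right side of \eqref{back} is $O(\beta^2t^{3/4})$, and \eqref{result} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $c_1=\min\big(c_0/2,(\gamma-\frac23)/10\big)$, with $c_0$ from Proposition \ref{beyond}. Theorem \ref{main} covers $t\le N^{1-c_1}$, so assume $N^{1-c_1}\le t\le N^{1+c_1}$.

Apply Proposition \ref{bounds} with $\tau=N$ and $\Lambda=2N^{c_1}$, and put $\rho=\beta N^{2/3}\le N^{-10c_1}$. Then \eqref{Ba} verifies \eqref{hyp} with $T_1=2N^{1+c_1}$ and $\epsilon'=9c_1$. The law of $u(0)$ is Gaussian. So the terms \eqref{Bc} with $n\ge2$ and \eqref{Bd} with $n\ge3$, multiplied by $\mu^n$, total
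\[
\lessapprox\beta^2N\Lambda^4\rho\lesssim\beta^2t\,N^{-5c_1}.
\]
By \eqref{Bb}, the right side of \eqref{back} is $\lessapprox\beta\Lambda^2\rho\lesssim\beta^2t\,N^{3c_1-1/3}$, and $c_1\le1/30$. The estimate \eqref{first} is unchanged. In \eqref{C2formula}, Propositions \ref{second} and \ref{beyond} give $\Sigma(s)=\frac{16}3\K(\nin)(k)+O(s^{-1/8}+N^{-c_0})$. This proves \eqref{result}.
\end{proof}

\end{document}
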